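\documentclass{article}
\usepackage[text={155mm,220mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{natbib}

\def\bbE{\mathbb{E}}
\def\bbN{\mathbb{N}}
\def\bbR{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\one{\mathbf{1}}
\def\TV{{\sf TV}}
\def\dUH{d_{\mathcal{UH}}}
\def\Ofull{\Omega_{\rm full}}
\def\Obal{\Omega_{\rm bal}}
\def\norm#1{\|#1\|}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Learning Topic Hierarchies from Documents of Fixed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Lei and Nguyen showed that the hierarchy in a tree-directed topic model can be learned when both the number $m$ and the length $n$ of the documents grow. They conjectured a rate $c_n/\sqrt m$ for every $n$ beyond a minimal length $n_0$. We prove this conjecture under their identifiability condition, and with no geometric condition unless the Dirichlet parameter is an odd integer. For linearly independent topics we find $n_0$ exactly. It is three, except for explicitly described ties between sibling paths, where it is four. In this case we also obtain the optimal posterior contraction rate jointly in $m$ and $n$, which gives the order of $c_n$.
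\end{abstract}

\section{Introduction}\label{sec:intro}
A topic model explains a corpus through a few distributions on the vocabulary, the topics. In latent Dirichlet allocation (LDA) every document draws on all of them \citep{bnj}. Hierarchical topic models place the topics on a rooted tree and let each document use only those on one path \citep{bgj}. The tree then records which topics are general and which are specialized, and one wants to know how much text is needed to recover it.

\citet{cln}, henceforth CLN, studied this question for finite trees and a corpus of $m$ documents with $n$ words each. Their Theorems 1 and 2 identify the hierarchy as $n\to\infty$, provided that different paths have different affine hulls. Their Theorem 5 takes a known tree of depth $J$ and a known Dirichlet parameter $\alpha$. It shows that the posterior of the union of the topic polytopes contracts in Hausdorff distance at the rate
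\begin{equation}\label{eq:old}
\Big[\log(m\vee n)\Big(\frac1m+\frac1n\Big)\Big]^{\frac1{2[(1\vee\alpha)J-1]}}.
\end{equation}
This bound does not tend to zero for fixed $n$. From simulations, CLN conjectured that the rate is $c_n/\sqrt m$ for all $n$ beyond some minimal $n_0$. They left open both $n_0$ and the behavior of $c_n$.

This paper makes the following contributions.
\begin{itemize}
\item[(i)] \emph{The minimal document length.} For linearly independent topics, in the setting of \eqref{eq:old}, $n_0$ is three or four, and we say exactly when it is four. Four words suffice for every branching tree, even if its paths have different lengths and different unknown Dirichlet parameters.
\item[(ii)] \emph{The conjectured rate for arbitrary topics.} For a tree with $I$ leaves and $n\ge4I^2J$, the bound \eqref{eq:old} improves to $\sqrt{\log n/m}$. The geometric condition of CLN is needed only when $\alpha$ is an odd integer, and it cannot simply be dropped at $\alpha=1$. Under that condition, or for non-integer $\alpha$, the rate holds for every topic and path probability, with the tree unknown.
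\item[(iii)] \emph{The optimal joint rate.} For linearly independent topics, $c_n$ has order $n^{-(2-\alpha)/4}$, $(\log n)^{-1/2}$ or $1$ according as $\alpha<2$, $\alpha=2$ or $\alpha>2$. A root with several children is learned at the rate $(mn)^{-1/2}$ for every $\alpha$.
\end{itemize}

Section \ref{sec:prelim} reviews earlier work and a tool from tensor algebra. Section \ref{sec:model} recalls the model. Section \ref{sec:ident} treats identifiability and Section \ref{sec:rate} posterior contraction. Section \ref{sec:conclude} lists what remains open. All proofs are in the Appendix.

\subsection*{Notations}
The vocabulary is $[V]$ and $\Delta^{V-1}$ is its probability simplex. We read a tensor over a space $U$ as a multilinear form on $U^*$. The form $\one$ adds the coordinates of a vector. For a word $X$ and a linear form $y$, we write $y(X)$ for the value of $y$ at the $X$-th basis vector. The Hellinger distance is given by $h^2(p,q)=\sum(\sqrt p-\sqrt q)^2$. A dot denotes a derivative along a line in the parameter space. Positive constants $c,C$, and those in $\lesssim$ and $\asymp$, may depend on the true parameter, the model and the prior, but never on $m$ or $n$.

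\section{Preliminaries}\label{sec:prelim}
\subsection{Latent Dirichlet allocation}
LDA is the case of a tree with a single path. With independent topics and known total concentration, three words identify it \citep{afhkl}, and the topics can be estimated at a parametric rate \citep{wang}. \citet{jiang} identifies the concentration as well when there are at least three topics. \citet{dctn} remove linear independence by relating LDA to mixtures of products, for which sharp sample lengths are due to \citet{vs}. \citet{nh} show that $2K$ words are sufficient, and in general necessary, for $K$ topics and an unknown Dirichlet vector. The geometric method behind \eqref{eq:old} goes back to \citet{nguyen}.

These fixed-length results turn the moments of one Dirichlet distribution into diagonal tensors. For a mixture over paths this reduction is not available, an obstacle noted in Appendix B of CLN. \citet{cn} obtain parametric rates for mixtures of measures on polytopes, but for continuous observations with additive noise. We know of no earlier result at fixed document length for the model of CLN with several paths.

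\subsection{Splittings of cubic forms}
A symmetric trilinear form $T$ on a space $L$ is \emph{nondegenerate} if $T(a,\cdot,\cdot)=0$ only for $a=0$. A \emph{splitting} of $T$ is a decomposition $L=\bigoplus L_j$ into nonzero subspaces with $T(L_j,L_k,L)=0$ for $j\ne k$. Part (a) below is due to \citet{harrison}, and (b) is its infinitesimal version.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] Any two splittings of a nondegenerate $T$ have a common refinement. Hence $T$ has a unique finest splitting, whose summands we call blocks.
\item[(b)] Let linearly independent vectors $\theta_u$ be divided into groups with spans $E_j$. Let $T_j=\sum t_{uvw}\,\theta_u\otimes\theta_v\otimes\theta_w$, with indices in group $j$, be symmetric and nondegenerate on $E_j^*$. If the vectors and coefficients move differentiably and $\sum_j\dot T_j=0$, then $\dot T_j=0$ and $\dot\theta_u\in E_j$ for every $j$ and every $u$ in group $j$.
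\end{enumerate}
\end{lemma}

\section{Tree-Directed Topic Models}\label{sec:model}
\subsection{Model formulation}
Let $\cT$ be a rooted tree with $K\ge2$ nodes and $I$ leaves. Its root-to-leaf paths $\varphi_1,\dots,\varphi_I$ are regarded as sets of nodes, of sizes $J_i$. Node $u$ carries a topic $\theta_u\in\Delta^{V-1}$. A document chooses path $i$ with probability $\pi_i$, draws $\beta$ from the symmetric Dirichlet distribution on $\varphi_i$ with parameter $\alpha_i$, and then draws $n$ independent words from
\[
\eta=\sum_{u\in\varphi_i}\beta_u\theta_u .
\]
Write $\omega$ for the tree together with these parameters, $G_i$ for the law of $\eta$ on path $i$, and $G=\sum\pi_iG_i$. The law of a document is $P_{n,\omega}=\int\eta^{\otimes n}\,dG$. Knowing it amounts to knowing the $G$-integrals of all polynomials of degree at most $n$.

The true parameter $\omega_0$ always has distinct topics and positive path probabilities, and $K,I$ refer to it. It is \emph{interior} if its topics have positive entries. Competing parameters may have repeated topics and zero probabilities. They range over one of three compact classes.
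\begin{itemize}
\item $\Ofull$ contains all trees with at most $K$ nodes. The $\alpha_i$ are unknown and lie in a compact subinterval of $(0,\infty)$ with the true values in its interior.
\item $\Obal$ contains the trees with at most $K$ nodes whose paths all have $J$ nodes, with $\alpha_i=\alpha$ known. This \emph{balanced} model is the setting of \eqref{eq:old}, except that the tree is unknown.
\item $\Obal^I$ is the part of $\Obal$ with at most $I$ leaves.
\end{itemize}

\subsection{The geometry of the model}
Let $U_i$ be the linear span of the topics on $\varphi_i$. Assumption (B1) of CLN says that the $U_i$ are distinct. If the topics are linearly independent, $x_u$ denote linear forms with $x_u(\theta_v)=1(u=v)$. A node is \emph{private} if it lies on only one path.

In the balanced model put $A=J\alpha$ and $Y=\sum_{u\in\varphi_i}\gamma_u\theta_u$, where $i$ is the random path and the $\gamma_u$ are independent Gamma$(\alpha,1)$ variables. Then $Y$ is distributed as $\eta$ times an independent Gamma$(A,1)$ variable. Consequently $P_{n,\omega}$ is equivalent, by a fixed linear map, to the Taylor polynomial of degree $n$ at $s=\one$ of
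\begin{equation}\label{eq:F}
F_\omega(s)=\bbE\,e^{\langle\one-s,Y\rangle}=\sum_i\pi_if_i(s),\qquad f_i=\prod_{u\in\varphi_i}\ell_u^{-\alpha},\qquad\ell_u(s)=\langle s,\theta_u\rangle .
\end{equation}
For one path this is the classical identity for Dirichlet means \citep{cr}.

\section{Identifiability}\label{sec:ident}
\subsection{Metrics on topic hierarchies}
Consider the bijections between the nodes of $\omega$ and $\omega'$ that carry paths onto paths. Let $d(\omega,\omega')$ be the least Euclidean distance between the parameter vectors under such a relabeling, capped at one. Put $d=1$ if there is no such bijection. Thus $d<1$ forces the trees to be isomorphic. When $d=0$, the only remaining freedom is the order of the topics along an unbranched stretch of the tree, which does not affect the model. The metric $\dUH$ in \eqref{eq:old} is the Hausdorff distance between the unions of the convex hulls of the paths, and $\dUH\le\sqrt2\,d$.

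\begin{definition}
The parameter $\omega_0$ is \emph{strongly identifiable from $n$ words} in a class $\Omega$ if $P_{n,\omega}=P_{n,\omega_0}$ implies $d(\omega,\omega_0)=0$ for $\omega\in\Omega$, and the differential of $\omega\mapsto P_{n,\omega}$ is injective at $\omega_0$.
\end{definition}

If this holds for $n_0$ words, then we have the inverse bound
\begin{equation}\label{eq:inverse}
d(\omega,\omega_0)\le C\,d_{\TV}(P_{n,\omega},P_{n,\omega_0})\qquad(\omega\in\Omega,\ n\ge n_0).
\end{equation}
Indeed, by marginalization it suffices to take $n=n_0$. A sequence violating the bound would, by compactness, accumulate at a relabeling of $\omega_0$, and this contradicts the injectivity of the differential.

\subsection{Identifiability theorems}
We first describe the one obstruction to identifiability from three words. In a balanced tree, a \emph{twig} consists of a leaf that is an only child, together with its parent. Two twigs are \emph{tied} if their upper nodes are siblings and their paths have equal probability. The \emph{quadrature points} of a twig with topics $\theta,\theta'$ are
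\begin{equation}\label{eq:quad}
\frac{\theta+\theta'}2\pm\frac{\theta-\theta'}{2\sqrt{2\alpha+1}} .
\end{equation}

\begin{definition}
A \emph{re-pairing} of $\omega_0$ pools the quadrature points within each class of tied twigs, divides them into pairs, and recovers two topics from each pair by inverting \eqref{eq:quad}. All other topics and all path probabilities are kept. It is \emph{admissible} if the new topics lie in $\Delta^{V-1}$, and \emph{trivial} if the pairs are unchanged.
\end{definition}

\begin{theorem}\label{thm:indep}
Suppose that the topics of $\omega_0$ are linearly independent.
\begin{enumerate}
\item[(a)] If $I\ge2$, then $\omega_0$ is strongly identifiable in $\Ofull$ from four words.
\item[(b)] In the balanced model, $\omega\in\Obal$ satisfies $P_{3,\omega}=P_{3,\omega_0}$ if and only if it is at distance zero from an admissible re-pairing of $\omega_0$. The differential of $\omega\mapsto P_{3,\omega}$ is injective at $\omega_0$.
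\item[(c)] If $K\ge3$ and $\omega_0$ is interior, a continuum of parameters on the same tree have the same two-word law as $\omega_0$.
\end{enumerate}
\end{theorem}

A nontrivial re-pairing changes the span of a path, and it can occur only if $I\ge2$. This gives the exact threshold.

\begin{corollary}\label{cor:n0}
Let $\omega_0$ be balanced and interior, with $K\ge3$ linearly independent topics. The least $n$ that identifies $\omega_0$ in $\Obal$ is $n_0=4$ if $\omega_0$ has a nontrivial admissible re-pairing, and $n_0=3$ otherwise. At $n_0$ the identifiability is strong.
\end{corollary}

\textit{Proof sketch for (b):} Different subtrees enter \eqref{eq:F} additively, so they split the third moment tensor of $Y$. A root enters multiplicatively, so it splits the third cumulant. We alternate between the two tensors while descending the tree. The main step shows that the two kinds of splitting can coexist only in dimension two, and this exception produces the re-pairings.

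\begin{example}
Take a root with two twigs and $\pi=(1/2,1/2)$, as in the first experiment of CLN. Let the five topics be independent, with the four twig topics close to a common interior point. Both nontrivial re-pairings are then admissible, so three different hierarchies have the same three-word law. In particular, four is optimal in Theorem \ref{thm:indep}(a).
\end{example}

We now drop linear independence. Call a balanced parameter \emph{regular} if $\alpha\notin\bbN$ or if it satisfies (B1). For non-integer $\alpha$ this places no restriction on the topics.

\begin{theorem}\label{thm:general}
A regular $\omega_0$ is strongly identifiable in $\Obal^I$ from $n$ words in each of the following cases:
\begin{enumerate}
\item[(a)] $n\ge4I^2J$;
\item[(b)] $n\ge2IJ$, and no $U_i$ contains another;
\item[(c)] $n\ge K+I$, and $\omega_0$ lies outside a Lebesgue null set of parameters on its tree.
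\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:general}
Some comments on these bounds follow.
\begin{enumerate}
\item Bound (c) is within one of optimal when $V=2$. The model then has $K+I-1$ parameters and $P_{n,\omega}$ has only $n$. By the constant rank theorem, almost no parameter is identified from $K+I-2$ words.
\item The condition in (b) follows from (B1) when the polytopes have equal dimensions. For fixed $J$, the order $I$ in (b) cannot be improved in general. Take $J=2$ and put the leaves on a line that misses the root. With the root fixed, \eqref{eq:F} shows that $P_{n,\omega}$ depends only on $n$ moments of an $I$-atom measure on the line. As in \citet{vs}, $2I-2$ moments do not determine that measure.
\item In the full model with arbitrary topics, a finite length still suffices, although we have no formula for it. For two given trees, the difference of the moments $\int\langle t,\eta\rangle^k\,dG$ is a rational function of the numbers $\langle t,\theta_u\rangle$, $\pi_i$, $\alpha_i$, with positive denominator. By Hilbert's basis theorem, finitely many numerators generate all the others. So equality of the laws at one length $n$, depending only on the two trees, forces equality of the measures $G$. The conclusions of Theorems 1 and 2 of CLN then follow from that single length.
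\end{enumerate}
\end{remark}

\section{Posterior Contraction Rates}\label{sec:rate}
Let $\mathbf X$ consist of $m$ independent documents from $P_{n,\omega_0}$, and write $\bbE_0$ for expectation under this law. The prior $\Pi$ is carried by the class under consideration and gives the true tree positive mass. Given any tree, it has a density that is continuous and positive on the interior of the parameter set. Independent Dirichlet priors on the topics and on $\pi$ qualify.

\subsection{Parametric rates}
\begin{theorem}\label{thm:rootm}
Let $\omega_0$ be interior and strongly identifiable from $n_0\ge2$ words, as in Theorem \ref{thm:indep} or \ref{thm:general}. For every $\varepsilon>0$ there is $M$ such that, for all $m\ge1$ and $n\ge n_0$,
\[
\bbE_0\,\Pi\Big(d(\omega,\omega_0)>M\sqrt{\tfrac{\log n}{m}}\ \Big|\ \mathbf X\Big)\le\varepsilon .
\]
If the balanced tree is known and $\alpha$ is an even integer, the same bound holds for $\dUH$ at every interior $\omega_0$, with $n_0=4I^2J$.
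\end{theorem}

\begin{remark}
For fixed $n$ the rate is $m^{-1/2}$, with no logarithm. Since $d=1$ on a wrong tree, the tree is selected consistently whenever $\log n=o(m)$. If one assumes only the lower bound on prior mass used by CLN, the same proof gives the rate $\sqrt{\log(mn)/m}$.
\end{remark}

For known trees, Theorem \ref{thm:rootm} needs a geometric condition only at odd integers $\alpha$. Some condition is necessary at $\alpha=1$.

\begin{example}\label{ex:one}
Let $\alpha=1$ and $I=J=2$, and put all topics on a line in the interior of the simplex, with an affine coordinate. Let $\omega_0$ have root $1/2$, leaves $0$ and $1$, and equal probabilities. Then $G$ is uniform on $[0,1]$. Let $\omega_r$ have root $0$, leaves $1\pm r$ and probabilities $(1\pm r)/2$. The two densities differ by $\frac12(1_{[1,1+r]}-1_{[1-r,1]})$, so $h(P_{n,\omega_r},P_{n,\omega_0})=O(r^2)$ for fixed $n$, whereas $\dUH\asymp r$. Taking $r$ to be a small multiple of $m^{-1/4}$ shows that no estimator has error $o(m^{-1/4})$ under both parameters.
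\end{example}

\subsection{Optimal dependence on the document length}
Now let $\omega_0$ be balanced and interior, with $K\ge3$ linearly independent topics. Let $\cV_u$ be the set of nodes that lie on every path through $u$, and put
\[
W_u=\operatorname{span}\{\theta_v-\theta_u:v\in\cV_u\}.
\]
These are the directions in which $\theta_u$ can move without changing any $U_i$. For a parameter $\omega$ on the same tree, write $\pi+p$ for its probabilities and $\theta_u+\delta_u$ for its topics. Decompose $\delta_u=\delta_u^\parallel+\delta_u^\perp$ orthogonally, with $\delta_u^\parallel\in W_u$. For $0<r\le1$ define
\[
\psi_n(r)=\begin{cases}n^{(2-\alpha)/4}r\wedge r^{\alpha/2},&\alpha<2,\\ r\sqrt{1+\log(n\wedge r^{-2})},&\alpha=2,\\ r,&\alpha>2,\end{cases}
\qquad
\epsilon_{m,n}=\begin{cases}m^{-1/2}n^{-(2-\alpha)/4}+m^{-1/\alpha},&\alpha<2,\\ (m\log(m\wedge n))^{-1/2},&\alpha=2,\\ m^{-1/2},&\alpha>2.\end{cases}
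\]
Put $\psi_n(0)=0$. The function $\psi_n$ is increasing, and $\psi_n^{-1}(m^{-1/2})\asymp\epsilon_{m,n}$ for $m,n\ge2$.

\begin{proposition}\label{prop:hell}
Put $N_n=\norm p+\sqrt n\norm{\delta^\perp}+\psi_n(\norm{\delta^\parallel})$. In a fixed neighborhood of $\omega_0$, for all $n\ge3$,
\[
1\wedge N_n\lesssim h(P_{n,\omega},P_{n,\omega_0})\lesssim N_n .
\]
The upper bound is uniform when the base point $\omega_0$ varies in a small neighborhood.
\end{proposition}

\begin{theorem}\label{thm:sharp}
Let $n_0$ be as in Corollary \ref{cor:n0}, and let the prior be carried by $\Obal$. For every $\varepsilon>0$ there is $M$ with the following property. For all large $m$ and all $n$ with $n_0\le n\le e^{m/M}$, the expected posterior probability is at least $1-\varepsilon$ that the tree is correct and, after relabeling,
\[
\norm p\le\frac M{\sqrt m},\qquad\norm{\delta^\perp}\le\frac M{\sqrt{mn}},\qquad\norm{\delta^\parallel}\le M\epsilon_{m,n}.
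\]
In particular the posterior contracts at the rate $\epsilon_{m,n}$ in $\dUH$. This rate is locally minimax: for all $m\ge2$ and $n\ge3$ there is $\omega_1$ on the same tree with
\[
\dUH(\omega_1,\omega_0)\asymp\epsilon_{m,n}\qquad\text{and}\qquad d_{\TV}\big(P_{n,\omega_1}^{\otimes m},P_{n,\omega_0}^{\otimes m}\big)\le1/2 .
\]
The rates for $p$ and $\delta^\perp$ are optimal in the same sense when $I\ge2$.
\end{theorem}

\begin{remark}
We note three features of this rate.
\begin{enumerate}
\item It does not depend on the depth. For $J=3$ and $\alpha=0.8$, the values in the first experiment of CLN, it is $m^{-1/2}n^{-0.3}+m^{-1.25}$, while \eqref{eq:old} has exponent $1/4$.
\item If the root has at least two children, then $W_{\rm root}=0$. The root topic is then learned at the rate $(mn)^{-1/2}$, as though the topic of every word were observed.
\item The transition at $\alpha=2$ and the limit $m^{-1/\alpha}$ are familiar from the estimation of an endpoint at which a density behaves like $x^{\alpha-1}$ \citep{ih}. Here the finite document length blurs the faces of the polytopes at the scale $n^{-1/2}$.
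\end{enumerate}
\end{remark}

\section{Conclusion}\label{sec:conclude}
The hierarchy of a regular tree-directed topic model can be learned at a parametric rate from documents of fixed length. For linearly independent topics, both the minimal length and the joint rate are now determined.

Three questions remain. For dependent topics, we do not know whether a length of order $K+I$ suffices at every regular parameter; we have proved this only outside a null set. We have not decided whether the root-$m$ rate in $\dUH$ survives without (B1) at odd integers $\alpha\ge3$. Finally, our priors exclude trees with more nodes than the true one, and Theorem \ref{thm:general} also bounds the number of leaves. Over-fitted trees need a separate analysis.

\appendix
\section{Proof of Lemma \ref{lem:split}}
(a) A projection $P$ belonging to a splitting satisfies $T(Pa,b,c)=T(a,Pb,c)=T(a,b,Pc)$. For two such projections,
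\[
T(PQa,b,c)=T(Qa,Pb,c)=T(a,Pb,Qc)=T(Pa,b,Qc)=T(QPa,b,c).
\]
By nondegeneracy they commute, and their products give the common refinement.

(b) Let $y$ vanish on $E_j$, and let $b,c$ vanish on all other $E_k$. Then $\dot T_k(y,b,c)=0$ for $k\ne j$. Hence
\[
0=\dot T_j(y,b,c)=\sum t_{uvw}\,y(\dot\theta_u)\,b(\theta_v)\,c(\theta_w).
\]
The restrictions of $b,c$ to $E_j$ are arbitrary, so $y(\dot\theta_u)=0$ by nondegeneracy. Thus $\dot\theta_u\in E_j$ and $\dot T_j\in E_j^{\otimes3}$. These tensor spaces are linearly independent, so each $\dot T_j$ vanishes.\qed

\section{Proofs in Section \ref{sec:ident}}
\subsection{Proof of Theorem \ref{thm:indep}}
The range of the matrix $P_{2,\omega}$ is the span of the topics on paths of positive probability. So a competitor with the same two-word law and at most $K$ nodes has exactly $K$ independent topics and positive probabilities. Its topics span the same space $U$ as the true ones. Put $L=U^*$.

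\subsubsection*{Part (b)}
We work with weighted forests of depth $J\ge1$, with independent topics and positive path weights. The law of $Y$ is defined as before, now as a finite measure. Let $\mu_k$ be its moment tensors and, when the total weight is one, let $\kappa_k$ be its cumulant tensors. Since \eqref{eq:F} is homogeneous of degree $-A$, Euler's identity gives
\begin{equation}\label{eq:euler}
\mu_{k+1}(\one,\cdots)=(A+k)\mu_k,\qquad\kappa_1(\one)=A,\qquad\kappa_{k+1}(\one,\cdots)=k\kappa_k\quad(k\ge1),
\end{equation}
where the first identity also holds for $k=0$. Conditioning on the path shows that $\mu_2$ and $\kappa_2$ are positive definite on $L$. Therefore $\mu_3$ and $\kappa_3$ are nondegenerate, and each determines the tensors of lower order.

Call $(a,\theta)\in L\times U$ a \emph{root pair} if $\theta(a)=\theta(\one)=1$ and
\[
\kappa_1(a)=\alpha,\qquad\kappa_2(a,\cdot)=\alpha\theta,\qquad\kappa_3(a,\cdot,\cdot)=2\alpha\,\theta\otimes\theta .
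\]
A tree with root $r$ has the root pair $(x_r,\theta_r)$, because $\gamma_r$ is independent of the rest of $Y$.

\begin{lemma}\label{lem:key}
Suppose that a forest of total weight one has a root pair, and that $\mu_3$ has a splitting $L=L_+\oplus L_-$. Then $\dim L=2$ and $J\ne1$.
\end{lemma}
\begin{proof}
Put $\mu=\mu_1$ and $w=\mu+\theta$. Passing from cumulants to moments gives
\begin{equation}\label{eq:slice}
\mu_2(a,\cdot)=\alpha w,\qquad\mu_3(a,\cdot,\cdot)=\alpha(\mu_2+\theta\otimes w+w\otimes\theta).
\end{equation}
Use subscripts $\pm$ for components in the splitting and in the dual decomposition of $U$, and write $\one=e_++e_-$. By \eqref{eq:euler}, $\mu_2$ is block diagonal, and on $L_\pm$ we have
\[
\mu_3(e_\pm,\cdot,\cdot)=(A+2)\mu_2,\qquad\mu_2(e_\pm,\cdot)=(A+1)\mu_\pm .
\]
In particular $e_\pm\ne0$ and $\mu_\pm\ne0$. The off-diagonal block of \eqref{eq:slice} reads
\[
\theta_+\otimes w_-+w_+\otimes\theta_-=0 .
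\]
If $\theta_-=0$, then $w_-=\mu_-\ne0$, so $\theta_+=0$ as well, which is impossible. By symmetry both $\theta_\pm$ are nonzero. Hence $w_\pm=\pm b\,\theta_\pm$ for a scalar $b$, and $b\ne0$ because $w(\one)=A+1$.

It follows that $\mu_\pm$ is a nonzero multiple of $\theta_\pm$, so $w_\pm$ is a multiple of $\mu_\pm$. The first identity in \eqref{eq:slice} now gives $a_\pm=z_\pm e_\pm$ for scalars $z_\pm$. On $L_\pm$ the second identity becomes
\[
\big(z_\pm(A+2)-\alpha\big)\mu_2=\pm2\alpha b\,\theta_\pm\otimes\theta_\pm .
\]
The right side has rank one and $\mu_2$ is positive definite, so $\dim L_\pm=1$.

Finally, if $J=1$, then $\kappa_2(a-\one,a-\one)=\alpha-2\alpha+A=0$. Thus $a=\one$, and $2\kappa_2=\kappa_3(a,\cdot,\cdot)$ has rank one. This contradicts $\dim L=2$.
\end{proof}

We prove by induction on $J$ that two forests of depth $J$ with the same $\mu_3$ agree up to relabeling and re-pairing. For this statement the roots of a forest count as siblings.

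\textit{Step 1: separating the trees.} The trees of a forest give a splitting of $\mu_3$. By Lemma \ref{lem:key}, each tree is a single block unless it has exactly two nodes, that is, unless it is a twig. The Beta$(\alpha,\alpha)$ law has the same first three moments as the uniform law on $\frac12\pm\frac1{2\sqrt{2\alpha+1}}$. So a twig of weight $\pi$, with quadrature points $q_\pm$, contributes
\begin{equation}\label{eq:twig}
\tfrac12\pi A(A+1)(A+2)\,\big(q_+^{\otimes3}+q_-^{\otimes3}\big).
\end{equation}
It gives two one-dimensional blocks, and these determine $q_\pm$ and $\pi$ because $q_\pm(\one)=1$. Twigs occur as whole trees only when $J=2$, and then they account for all one-dimensional blocks. By Lemma \ref{lem:split}(a), the twigs of the two forests differ by a re-pairing. The other trees are matched in pairs with equal $\mu_3$. If $J=1$, the matched trees are single nodes with equal topics and weights, which starts the induction.

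\textit{Step 2: removing the root.} Two matched trees have equal total weight, which we normalize to one. They have the same $\kappa_3$. Call the nodes lying on all paths of the first tree its \emph{trunk}. Below the trunk is a forest $R$ that is empty or has at least two trees. The lines $\bbR x_u$ of the trunk nodes, together with the span $L_R$ of the other $x_u$, split $\kappa_3$.

Let $(a,\theta)$ be the root pair of the second tree. The line $\bbR a$ is a block of $\kappa_3$, so it lies in one of those summands. Suppose $a\in L_R$. Then $\theta=\kappa_2(a,\cdot)/\alpha$ lies in the span of the topics of $R$, and $(a,\theta)$ is a root pair of $R$. By Lemma \ref{lem:key}, $R$ has two nodes and depth greater than one. This is impossible for a forest with at least two trees.

Thus $a$ is a multiple of $x_u$ for a trunk node $u$. The equation $\kappa_1(a)=\alpha$ gives $a=x_u$, and then $\theta=\theta_u$. Reorder the trunk so that $u$ is the root. Subtracting the cumulants of $\gamma_u\theta_u$ leaves two forests of depth $J-1$ with the same $\mu_3$, and the induction is complete.

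Conversely, by \eqref{eq:twig} a re-pairing preserves the moments up to order three of the forest in which it takes place. By the product form \eqref{eq:F}, it preserves those of the whole tree.

\textit{Step 3: the differential.} Suppose $\dot\mu_3=0$, where $\dot\theta_u(\one)=0$ for all $u$. Lemma \ref{lem:split}(b) gives $\dot\mu_3=0$ for each tree separately. By \eqref{eq:euler}, the total weight of that tree has derivative zero, and after normalization $\dot\kappa_3=0$. Apply Lemma \ref{lem:split}(b) to the root $r$ and the forest below it. We get $\dot\theta_r\in\bbR\theta_r$, hence $\dot\theta_r=0$. We also get $\dot\kappa_3=0$ for that forest, hence $\dot\mu_3=0$ by \eqref{eq:euler}. Induction on the depth finishes the proof.

\subsubsection*{Part (a)}
Let a competitor, marked with primes, have the same four-word law. If $u,v$ lie on no common true path, then $\int(x_ux_v)^2dG'=\int(x_ux_v)^2dG=0$. The common zero set in $U$ of these quadrics is $\bigcup U_i$. So every $U_j'$ lies in some $U_i$, and conversely by symmetry. No $U_i$ contains another, and likewise for the $U'_j$. After renumbering we therefore have $U_i'=U_i$ and $J_i'=J_i$ for all $i$.

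Fix $i$, and let $L_i\subset L$ consist of the forms vanishing on all other $U_j$. For either parameter, $L_i$ is spanned by the coordinates of the private nodes of path $i$. Their number $b$ satisfies $1\le b<J_i$, because the root is shared. For $y\in L_i$ and a polynomial $q$ of degree at most three, the quantity
\[
\int yq\,dG=\pi_i\int yq\,dG_i
\]
is known. We reconstruct path $i$ from these numbers.

Let $\sigma$ be the sum of the private coordinates. By symmetry of the Dirichlet law, the functional $y\mapsto\int\sigma y\,dG$ on $L_i$ is a positive multiple of $y\mapsto\int y\,dG$. The second moment form is positive definite, so this determines $\sigma$ up to a factor $\lambda>0$. Moreover,
\[
\frac{\int(\lambda\sigma)^{k+1}dG}{\int(\lambda\sigma)^k\,dG}=\lambda\,\frac{b\alpha_i+k}{J_i\alpha_i+k},\qquad k=1,2,3 .
\]
Three values determine this nonconstant M\"obius function of $k$. We thus recover $\lambda$ and $\alpha_i$, and then $\pi_i$ from $\int\sigma\,dG=\pi_ib/J_i$.

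Next we use the observation of \citet{afhkl}. For a Dirichlet vector with parameters $a_u$ of known sum, three moments of $\sum\beta_u\theta_u$ determine the third cumulant $2\sum a_u\theta_u^{\otimes3}$ of the corresponding gamma sum. For independent vectors, its summands are unique by Lemma \ref{lem:split}(a). Applied to $G_i$ restricted to $L_i$, this yields the private coordinates $x_u$. Take one of them. The normalized measure $x_u\,dG_i$ is again the image of a Dirichlet law, with the parameter at $u$ raised by one, and its moments up to order three are known. A second application yields all topics of path $i$. Hence the two parameters are at distance zero.

For the differential, suppose $\dot P_4=0$. Let $x_*$ be the coordinate of the leaf of path $i$, let $w$ be a form on $\bbR^V$ vanishing on $U_i$, and let $y$ be any form. The polynomial $wx_*^2y$ vanishes on $U_i$, and it vanishes to second order on the other $U_j$. Differentiating its integral gives
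\[
\bbE\Big[\beta_*^2\,y(\eta)\sum_{u\in\varphi_i}\beta_uw(\dot\theta_u)\Big]=0
\]
on path $i$. Choosing $y(\theta_u)=w(\dot\theta_u)$ shows that $\dot\theta_u\in U_i$ for all $u\in\varphi_i$. So every $U_i$ is constant along the line $\omega_0+\tau\dot\omega$.

With the $U_i$ fixed, each operation of the reconstruction extends smoothly to a neighborhood of its input. We solve a positive definite linear system, interpolate a M\"obius function, and find the summands of a diagonal tensor. The last are read from the eigenvectors of a pencil of two slices with simple eigenvalues. The chain rule gives $\dot\omega=0$.

\subsubsection*{Part (c)}
Let $\Theta$ have the topics as rows. Then $P_{2,\omega_0}=\Theta^\top B\Theta$, where the positive definite matrix $B$ does not depend on $\Theta$. The matrices $R$ with $R^\top BR=B$ and $R\one=\one$ form a group isomorphic to $O(K-1)$, which has positive dimension. For $R$ near the identity, the rows of $R\Theta$ are topics with the same two-word law.\qed

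\subsection{Proof of Theorem \ref{thm:general}}
We need two lemmas. The first is a Wronskian estimate of the kind introduced by \citet{vvdp}. The second is a version of the decomposition by flats in \citet{terao}.

\begin{lemma}\label{lem:wronski}
Let $g_j=P_jQ_j^{-a}$ for $j\le N$, where $P_j,Q_j$ are polynomials in $z$ with $\deg P_j\le b$, $\deg Q_j\le J$ and $Q_j(0)=1$. A linear combination of the $g_j$ that is not identically zero vanishes at $0$ to order at most $N(N-1)J+Nb$.
\end{lemma}
\begin{proof}
We may assume that the $g_j$ are linearly independent, so their Wronskian $W$ is not identically zero. For $k<N$, the derivative $g_j^{(k)}$ is $Q_j^{-a-N+1}$ times a polynomial of degree at most $b+(N-1)J-k$. Thus $W$ vanishes at $0$ to order at most $Nb+N(N-1)J-\binom N2$. If the combination vanishes to order $\nu$, a column operation shows that $W$ vanishes to order at least $\nu-(N-1)$. Finally, $\binom N2\ge N-1$.
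\end{proof}

For a nonzero subspace $S$, let $\mathcal C_S$ be spanned by the finite products $\prod\langle s,\xi_k\rangle^{-a_k}$ with all $a_k>0$ and with real vectors $\xi_k$ spanning $S$. We consider finitely many such products at a time, near a real point where their factors are nonzero.

\begin{lemma}\label{lem:flats}
The derivative $\partial_v$ in a real direction $v$ maps $\mathcal C_S$ into itself. It is zero there if $v\perp S$, and injective otherwise. The sum of the spaces $\mathcal C_S$ is direct.
\end{lemma}
\begin{proof}
If $v\not\perp S$, every element of $\mathcal C_S$ continues analytically along the lines $s+\mathrm i\tau v$ and tends to zero as $\tau\to\infty$. This gives injectivity. Given a relation $\sum g_S=0$, choose $S$ maximal with $g_S\ne0$. For each other $S'$ that occurs, choose $v\perp S'$ with $v\not\perp S$. The product of these derivatives kills the other terms but not $g_S$, a contradiction.
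\end{proof}

\textit{Step 1: $F_\omega=F_{\omega_0}$ implies $d(\omega,\omega_0)=0$.} Give each product in \eqref{eq:F} a \emph{type}. If $\alpha\in\bbN$, the type is the span of its topics. Otherwise it is the list of factors by which the product is multiplied on analytic continuation around the hyperplanes $\ell_u=0$ of both parameters. Terms of different types cannot cancel. In the first case this is Lemma \ref{lem:flats}. In the second they are joint eigenvectors of the continuations with different eigenvalues, and this remains true with rational coefficients.

The $I$ true products have different types, by (B1) or because each contains its own leaf. Each type must therefore occur among the at most $I$ terms of $F_\omega$, and so occurs exactly once. Thus $\pi_if_i=\pi_i'f_i'$ after renumbering. Evaluating at $\one$ and comparing logarithmic derivatives, we find equal probabilities and equal topics on corresponding paths. All $K$ true topics occur on the at most $K$ nodes of $\omega$, so $d(\omega,\omega_0)=0$.

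\textit{Step 2: $\dot F=0$ implies $\dot\omega=0$.} We have
\[
\dot F=\sum_ig_i,\qquad g_i=f_i\Big(\dot\pi_i-\alpha\pi_i\sum_{u\in\varphi_i}\dot\ell_u/\ell_u\Big).
\]
We first show that $\dot\ell_u$ vanishes on the hyperplane $\ell_u=0$. If $\alpha\notin\bbN$, then each $g_i=0$ by its type, and we take the pole along that hyperplane. If $\alpha\in\bbN$, the pole of order $\alpha+1$ gives $\dot\ell_uB_u=0$ on the hyperplane, where
\begin{equation}\label{eq:residue}
B_u=\sum_{i:\,u\in\varphi_i}\pi_i\prod_{v\in\varphi_i\setminus\{u\}}\ell_v^{-\alpha}.
\end{equation}
The restricted products have the distinct nonzero spans $U_i/\bbR\theta_u$, so $B_u$ is not identically zero there, by Lemma \ref{lem:flats}. In both cases $\dot\theta_u\in\bbR\theta_u$, and hence $\dot\theta_u=0$. Then $\dot\pi_i=0$, because only $f_i$ is singular along the hyperplane of leaf $i$.

It remains to show that $F_\omega-F_{\omega_0}$, and likewise $\dot F$, is identically zero if its Taylor polynomial of degree $n$ at $\one$ vanishes.

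\textit{Step 3: case (a).} Restrict to any line through $\one$ and apply Lemma \ref{lem:wronski}. For the difference use $N\le2I$ and $b=0$. For $\dot F$ use $N=I$, $a=\alpha+1$ and $b=J$. Both resulting bounds are at most $4I^2J$.

\textit{Step 4: case (b).} Ignore the paths of $\omega$ that have probability zero. Suppose that $U_i$ lies in no $U_j'$. For each $j$ choose a form vanishing on $U'_j$ but not on $U_i$, and let $q$ be their product. Then $\int q^2dG'=0<\int q^2dG$, which is impossible as $n\ge2I$. In the same way each $U_j'$ lies in a true span. Since the true spans are not nested, each of them is one of the $U'_j$. So $\omega$ has $I$ paths, and we may take $U_i'=U_i$.

Fix $i$. For $j\ne i$ choose $v_j\perp U_j$ with $v_j\not\perp U_i$, and put $\partial=\prod_{j\ne i}\partial_{v_j}$. Then
\[
\partial(F_\omega-F_{\omega_0})=\partial(\pi_i'f_i'-\pi_if_i)
\]
vanishes at $\one$ to order greater than $n-I+1$. On lines through $\one$, Lemma \ref{lem:wronski} applies with $N=2$ and $b=(I-1)(J-1)$. Its bound is $2IJ-2(I-1)$, so this function is zero. Lemma \ref{lem:flats} gives $\pi_i'f_i'=\pi_if_i$.

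Now consider $\dot F$. If $\alpha=1$, then $\dot F\prod_u\ell_u^2$ is a polynomial of degree at most $2K\le n$, so it is zero. Let $\alpha\ne1$. Since $\partial_{v_j}^2g_j=0$, we have $\partial^2\dot F=\partial^2g_i$. This is a power of $\prod_{u\in\varphi_i}\ell_u$ times a polynomial of degree at most $J+2(I-1)(J-1)$. It vanishes to order greater than $n-2(I-1)$, and so it is zero.

We can remove the derivatives $\partial_{v_j}$ one at a time. If $\alpha\notin\bbN$, a nonzero rational multiple of $f_i$ has a branch point on a generic line with direction $v_j$, so it is not constant on that line. If $\alpha\ge2$, then $g_i$ and its derivatives are $O(\tau^{1-\alpha})$ along $s+\mathrm i\tau v_j$. In either case $g_i=0$, and hence $\dot F=0$.

\textit{Step 5: case (c).} Put $N=K+I$. For $w=(c,\xi)\in\bbR^I\times(0,\infty)^K$ define
\[
H_w(z)=\sum_ic_i\prod_{u\in\varphi_i}(\xi_u-z)^{-\alpha},\qquad\Phi(w)=\big(H_w^{(k)}(0)\big)_{0\le k<N}.
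\]
With $\mathbf e=(0,\one)$ we have $H_{w-z\mathbf e}(0)=H_w(z)$. So the Jacobian of $\Phi$ at $w-z\mathbf e$ is the Wronskian at $z$ of the $N$ partial derivatives of $H_w$ with respect to $w$.

These derivatives are linearly independent for distinct $\xi_u$ and generic $c$. To see this, continue a linear relation to the upper half-plane. Its singularity of order $\alpha+1$ at $\xi_u$ forces the coefficient of $\partial_{\xi_u}H_w$ to vanish. The singularities at the leaves then remove the other coefficients. Being analytic and not identically zero, the Jacobian is nonzero almost everywhere.

Let $H'$ and $\Phi'$ be the corresponding objects for one of the finitely many competing trees. The map $\Phi'$ also takes values in $\bbR^N$, and its domain has dimension $N'\le N$. We claim that for almost every $w$, any $H'_{w'}$ that agrees with $H_w$ through order $N$ at $0$ equals $H_w$.

By Sard's theorem we may assume that $\Phi(w)$ is not a critical value of $\Phi'$. Then $N'=N$, and $w'=\sigma(w)$ for one of countably many analytic maps $\sigma$, defined on connected open sets, with $\Phi'\circ\sigma=\Phi$ and $D\Phi'$ invertible on the image. For each $\sigma$, the analytic function $H_w^{(N)}(0)-H_{\sigma(w)}'^{(N)}(0)$ either has a null zero set, which we discard, or vanishes identically. In the latter case
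\[
D\Phi'\,D\sigma\,\mathbf e=D\Phi\,\mathbf e=-\big(H_w^{(k+1)}(0)\big)_{k<N}=D\Phi'\,\mathbf e .
\]
Thus $D\sigma\,\mathbf e=\mathbf e$, and $\sigma(w-z\mathbf e)=\sigma(w)-z\mathbf e$ for small $z$. This gives $H_w(z)=H'_{\sigma(w)}(z)$ and proves the claim.

Finally, for $t\in(0,\infty)^V$ and $\lambda>0$ we have $\lambda F_\omega(\one-zt)=H_w(z)$, where $\xi_u=1/\langle t,\theta_u\rangle$ and $c_i=\lambda\pi_i\prod_{u\in\varphi_i}\xi_u^\alpha$. For nonconstant $t$, the map $(\omega,\lambda)\mapsto w$ is a submersion. By Fubini's theorem, for almost every $\omega_0$, almost every $(t,\lambda)$ gives a point $w$ at which the claim holds and $D\Phi$ is invertible. So $F_\omega-F_{\omega_0}$, or $\dot F$, vanishes on almost every one of these lines, and hence identically.\qed

\section{Proofs in Section \ref{sec:rate}}
We abbreviate $h(P_{n,\omega},P_{n,\omega_0})$ to $h(\omega)$. Near an interior parameter, the law of $n$ words given $\eta$ is $C\sqrt n$-Lipschitz in $\eta$ for the Hellinger distance. Couple the paths and the vectors $\beta$, and use the joint convexity of $h^2$. For two nearby parameters, with differences $\delta$ in the topics and $p$ in the probabilities, this gives
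\begin{equation}\label{eq:couple}
h\lesssim\sqrt n\norm\delta+\norm p .
\end{equation}
If the $\alpha_i$ differ, one adds the norm of their difference.

We also use a standard lower bound for the marginal likelihood. Let $\mathcal L_\omega$ be the likelihood ratio of the corpus under $\omega$ against $\omega_0$. If $h\le\varepsilon/\sqrt m$ on a set $\mathcal B$ of positive prior mass, then
\begin{equation}\label{eq:evidence}
P_{n,\omega_0}^{\otimes m}\Big(\int\mathcal L_\omega\,d\Pi<\tfrac12\Pi(\mathcal B)\Big)\le2\varepsilon .
\end{equation}
Indeed, the $\Pi$-average over $\mathcal B$ of the laws of the corpus is within $\varepsilon$ of the true law in total variation. It gives the displayed event at most half its true probability.

\subsection{Proof of Theorem \ref{thm:rootm}}
Let $D$ be the dimension of the parameter set of the true tree, and write $d=d(\omega,\omega_0)$. Then $\Pi(d\le s)\asymp s^D$ for $0<s\le1$. Let $\hat P$ be the empirical law of the first $n_0$ words of the documents. By \eqref{eq:inverse}, $d_{\TV}(P_{n_0,\omega},P_{n_0,\omega_0})\ge c_0d$ for some $c_0>0$.

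Let the test $\phi$ reject when $d_{\TV}(\hat P,P_{n_0,\omega_0})>c_0r/2$. Hoeffding's inequality gives $\bbE_0\phi\le Ce^{-cmr^2}$, and $\bbE_\omega(1-\phi)\le Ce^{-2cmd^2}$ when $d>r$. Therefore
\[
\bbE_0\Big[(1-\phi)\int_{d>r}\mathcal L_\omega\,d\Pi\Big]\le Ce^{-cmr^2}\int e^{-cmd^2}d\Pi\le Ce^{-cmr^2}m^{-D/2}.
\]
By \eqref{eq:couple}, we may apply \eqref{eq:evidence} to a ball of radius $c\varepsilon/\sqrt{mn}$. This yields
\[
\bbE_0\Pi(d>r\mid\mathbf X)\le2\varepsilon+C\varepsilon^{-D}n^{D/2}e^{-cmr^2}.
\]
Take $r=M\sqrt{\log n/m}$ with $M$ large.

Now let $\alpha$ be even and the tree known. Put $Z=\{\omega:F_\omega=F_{\omega_0}\}$. The terms of \eqref{eq:residue} are positive at generic real points of the hyperplane, so $F_{\omega_0}$ has a pole along each of its $K$ hyperplanes. Every $\omega\in Z$ therefore has the same $K$ topics as $\omega_0$ and positive probabilities. By the same positivity, Step 2 in the proof of Theorem \ref{thm:general} applies at each point of $Z$, and Step 3 needs no regularity. So $Z$ is finite, and \eqref{eq:inverse} holds with the distance to $Z$ in place of $d$. The argument above then applies to that distance. All points of $Z$ have the same $G$, hence the same union of polytopes, and the bound for $\dUH$ follows.\qed

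\subsection{Proof of Proposition \ref{prop:hell}}
Put $r=\norm{\delta^\parallel}$ and $\rho=\norm{\delta^\perp}$, and define
\[
\Lambda=\sqrt n\wedge r^{-1},\qquad\iota=1+\int_1^\Lambda\lambda^{1-\alpha}\,d\lambda .
\]
Then $\psi_n(r)\asymp r\sqrt\iota$ and $\Lambda^{2-\alpha}\lesssim\iota$. We write $\eta_0=\sum\beta_u\theta_u$ for the unperturbed vector.

\textit{Step 1: the upper bound.} By \eqref{eq:couple} we may assume $p=0$ and $\delta^\perp=0$. By convexity it suffices to treat one path. Its perturbed topics stay in its affine hull. So the perturbation amounts to replacing $\beta$ by $T\beta$, for an affine map $T$ of the hyperplane $\sum\beta_u=1$ within $O(r)$ of the identity.

Let $\mathsf p$ be the Dirichlet density and $\chi(\beta)=1\wedge(\Lambda\min_u\beta_u-1)_+$. Split $\mathsf p$ into $(1-\chi^2)\mathsf p$ and $\chi^2\mathsf p$. The squared Hellinger distance is subadditive over this decomposition. The first part has mass $O(\Lambda^{-\alpha})$. Coupling by $\beta$ bounds its contribution by
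\[
C\Lambda^{-\alpha}(1\wedge nr^2)=Cr^2\Lambda^{2-\alpha}\lesssim r^2\iota .
\]
For the second part, $\zeta=\chi\sqrt{\mathsf p}$, extended by zero, is Lipschitz with bounded support, and
\[
\norm{\nabla\zeta}_2^2\lesssim\sum_u\bbE\big[\beta_u^{-2};\ \beta_u\ge1/\Lambda\big]\lesssim\iota .
\]
By data processing, its contribution is at most
\[
\big\|\zeta-|\det T|^{-1/2}\zeta\circ T^{-1}\big\|_2^2\lesssim r^2\big(\norm\zeta_2^2+\norm{\nabla\zeta}_2^2\big)\lesssim r^2\iota .
\]
All constants are locally uniform in the base point.

For the lower bounds write $h=h(\omega)$. The injective differential in Theorem \ref{thm:indep}(b) gives
\begin{equation}\label{eq:basic}
\norm p+\norm\delta\lesssim h .
\end{equation}
Also, by the Cauchy--Schwarz inequality, any complex statistic $f$ of a document satisfies
\begin{equation}\label{eq:cs}
|\bbE_\omega f-\bbE_0f|\le h\,\big(2\bbE_\omega|f|^2+2\bbE_0|f|^2\big)^{1/2}.
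\end{equation}
Write $X_1,\dots,X_n$ for the words and $k=n-2$.

\textit{Step 2: normal directions.} Let $\rho>0$. The space $W_u$ consists of the vectors with coordinate sum zero that lie in $U_i$ for every path $i$ through $u$. Hence there are a path $i$ and a unit form $y$ vanishing on $U_i$ such that $\rho_1=\max_{u\in\varphi_i}|y(\delta_u)|\asymp\rho$. Put $g=\rho_1^{-1}\sum_{u\in\varphi_i}y(\delta_u)x_u$, and let $x_*$ be the coordinate of the leaf of path $i$. For a small constant $c_1$ and $\lambda=c_1(\sqrt n\wedge\rho^{-1})$, take
\[
f=x_*(X_1)\,g(X_2)\prod_{j=3}^n\big(1+\mathrm i\lambda y(X_j)/k\big).
\]
Then $|f|\le C$, and $\bbE[f\mid\eta]=x_*(\eta)g(\eta)(1+\mathrm i\lambda y(\eta)/k)^k$. In particular $\bbE_0f$ is real. Under $\omega$, the other paths contribute $O(\norm\delta)$, and on path $i$ we have $y(\eta)=\rho_1g(\eta_0)$. Thus
\[
\operatorname{Im}\bbE_\omega f=(\pi_i+p_i)\lambda\rho_1\,\bbE[\beta_*g(\eta_0)^2]+O(\lambda^2\rho^2+\norm\delta).
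\]
The expectation on the right is bounded below, since the largest coefficient of $g$ has modulus one. For small $c_1$, \eqref{eq:basic} and \eqref{eq:cs} give $1\wedge\sqrt n\rho\lesssim h$.

\textit{Step 3: tangential directions.} We may assume that $h$ is small. By Step 2, \eqref{eq:basic} and \eqref{eq:couple}, removing $p$ and $\delta^\perp$ changes the law by $O(h)$. So assume $p=0$ and $\delta=\delta^\parallel\ne0$. If $\iota$ is bounded, \eqref{eq:basic} suffices. We may therefore assume that $\alpha\le2$ and that $\Lambda$ exceeds a large constant.

Choose $u_0$ and $v\in\cV_{u_0}\setminus\{u_0\}$ with $|x_v(\delta_{u_0})|\gtrsim r$, and choose a path $i$ through $u_0$. This path has a private node other than $v$. If $v$ is not its leaf, take the leaf. If $v$ is the leaf, then every path through $u_0$ ends in $v$, and we take $u_0$. Let $x_*$ be the coordinate of this private node, and put
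\[
y=x_v+\sum_{w\notin\varphi_i}x_w,\qquad g=r^{-1}\sum_{u\in\varphi_i}y(\delta_u)x_u .
\]
Define
\[
f_\lambda=x_*(X_1)\,g(X_2)\prod_{j=3}^n\big(1-\lambda y(X_j)/k\big),\qquad f=\int_1^\Lambda f_\lambda\,d\lambda .
\]
Let $\eta_\tau$ and $\bbE_\tau$ correspond to the topics $\theta_u+\tau\delta_u$, for $0\le\tau\le1$.

On path $i$ we have $y(\eta_\tau)=\beta_v+\tau rg(\eta_0)$. On any other path, $y(\eta_\tau)$ is at least the weight $\beta_u$ of its leaf $u$, minus $Cr$. Hence $\bbE_\tau e^{-\lambda y(\eta_\tau)}\lesssim\lambda^{-\alpha}$ for $1\le\lambda\le2\Lambda$. For $\lambda,\lambda'\le\Lambda$, the factors in the product are positive and $\lambda\lambda'/k$ is bounded. So $\bbE[|f_\lambda f_{\lambda'}|\mid\eta]\lesssim e^{-(\lambda+\lambda')y(\eta)}$, and
\begin{equation}\label{eq:second}
\bbE_\tau f^2\lesssim\int_1^\Lambda\!\!\int_1^\Lambda(\lambda+\lambda')^{-\alpha}\,d\lambda\,d\lambda'\lesssim\iota .
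\end{equation}

Only path $i$ contributes to $\bbE_\tau f_\lambda$, because the perturbed topics of path $j$ remain in $U_j$. Thus
\[
\bbE_\tau f_\lambda=\pi_i\,\bbE\big[x_*(\eta_\tau)\,g(\eta_\tau)\,(1-\lambda y(\eta_\tau)/k)^k\big].
\]
On this path $(1-\lambda y(\eta_\tau)/k)^{k-1}\asymp e^{-\lambda\beta_v}$, and $x_*(\eta_\tau)g(\eta_\tau)=\beta_*g(\eta_0)+O(r)$. Differentiating, and using $\lambda r\le1$, we get
\[
-\partial_\tau\bbE_\tau f_\lambda\ge c\lambda r\,\bbE\big[\beta_*g(\eta_0)^2e^{-\lambda\beta_v}\big]-Cr\lambda^{-\alpha}.
\]
The last expectation is at least $c\lambda^{-\alpha}$. Indeed, $\beta_v$ is independent of the normalized remaining coordinates, and $\beta_v\le c/\lambda$ has probability of order $\lambda^{-\alpha}$. Since $|g(\theta_{u_0})|\gtrsim1$, we can restrict the remaining coordinates to a fixed open set near the vertex $u_0$ on which $\beta_*g(\eta_0)^2\gtrsim1$.

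Integrating over $\tau$ and $\lambda$ gives, for large $\Lambda$,
\[
\bbE_0f-\bbE_\omega f\ge r\int_1^\Lambda\big(c\lambda^{1-\alpha}-C\lambda^{-\alpha}\big)\,d\lambda\gtrsim r\iota .
\]
With \eqref{eq:cs} and \eqref{eq:second}, this yields $h\gtrsim r\sqrt\iota$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
By \eqref{eq:inverse} there is $s_0>0$, independent of $n$, such that every $\omega$ with $h(\omega)\le4s_0$ lies, after relabeling, well inside the neighborhood of Proposition \ref{prop:hell}. Let $D_\parallel$ and $D_\perp$ be the dimensions of the ranges of $\delta^\parallel$ and $\delta^\perp$. Put
\[
v(s)=s^{I-1}(s/\sqrt n)^{D_\perp}\,\psi_n^{-1}(s)^{D_\parallel}.
\]
The formula for $\psi_n$ gives $\psi_n(tr)\gtrsim t^{(\alpha\wedge1)/2}\psi_n(r)$ for $t\ge1$ and $tr\le1$. Hence $v(ts)\lesssim t^Cv(s)$. For small $s_0$ and $s\le3s_0$, Proposition \ref{prop:hell} shows that $\{h\le s\}$ has volume and prior mass of order $v(s)$.

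The uniform upper bound in the proposition shows that each Hellinger ball of radius $s/8$ centered in $\{h\le2s\}$ has volume at least $cv(s)$, for $s\le s_0$. By comparing volumes, the shell $\{s<h\le2s\}$ is covered by a bounded number of balls of radius $s/4$ with centers in the shell. The set $\{h>s_0\}$ is likewise covered by $Cn^C$ balls of radius $s_0/4$, because $h^2\le2d_{\TV}\le Cn\norm{\omega-\omega'}$ for any two parameters on the same tree.

We use the tests of Le Cam and Birg\'e \citep[Appendix D]{gv}. If $h(P_0,P_1)\ge s$, there is a test from $m$ observations of $P_0$ against $\{P:h(P,P_1)\le s/4\}$ with both error probabilities at most $e^{-cms^2}$. Apply these tests on the shells with $s=2^jM/\sqrt m\le s_0$ and on $\{h>s_0\}$. Apply \eqref{eq:evidence} with $\mathcal B=\{h\le\varepsilon/\sqrt m\}$, whose mass is at least $c_\varepsilon(mn)^{-C}$. We obtain
\[
\bbE_0\Pi\big(h>M/\sqrt m\mid\mathbf X\big)\le2\varepsilon+C\sum_{j\ge0}(2^jM/\varepsilon)^Ce^{-c4^jM^2}+C_\varepsilon(mn)^Ce^{-cm}.
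\]
This is at most $3\varepsilon$ if $M$ and $m$ are large and $\log n\le m/M$. On $\{h\le M/\sqrt m\}$, the lower bound in Proposition \ref{prop:hell} gives the three inequalities of the theorem, after enlarging $M$.

For optimality, move a leaf topic $\theta_*$ to $\theta_*+r(\theta_*-\theta_{\rm root})$, with $r=c\,\epsilon_{m,n}$. This perturbation is tangential, so $h\le1/(2\sqrt m)$ for small $c$. The two laws of the corpus are then within $1/2$ in total variation. The form $x_{\rm root}$ is nonnegative on all true polytopes and equals $-r$ at the new topic, so $\dUH\asymp r$. For the other two rates, take $\norm p=c/\sqrt m$ or $\norm{\delta^\perp}=c/\sqrt{mn}$ and use \eqref{eq:couple}.\qed

\end{document}
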